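\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{z}{Remark}
\newtheorem{lem}{Lemma}

\newcommand{\w}{\omega}
\newcommand{\ve}{\varepsilon}

\title{Localization and smoothness of quasispline wavelets:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2009 Lebedeva introduced quasispline wavelets. They are orthonormal, they decay
exponentially, their smoothness grows with a parameter $l$, and their uncertainty
constants approach those of a Meyer wavelet. We give a short proof of her theorem,
with a sharper estimate of the rate of convergence. One inequality in the original
statement, the lower bound $2l-O(1)$ for the H\"older exponent, is false under the
original hypotheses. We replace it by the asymptotically sharp bound $l-1$, and we
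prove the original bound when the mask is approximated with exponential accuracy.
\end{abstract}

\section{Introduction}
\label{intr}

A good orthonormal wavelet should be smooth, and it should be concentrated both in
time and in frequency. Concentration is measured by the uncertainty constant (see
Section \ref{note}). This leads to the question:
\begin{equation}
\label{prob}
\begin{array}{c}
\mbox{\textit{can the smoothness of orthonormal wavelets tend to infinity}}\\
\mbox{\textit{while their uncertainty constants stay bounded?}}
\end{array}
\end{equation}
The interesting case is that of compactly supported or exponentially decaying
wavelets. By a theorem of Chui and Wang \cite{ChW}, neither the Daubechies family
nor the orthonormal spline family has this property. Without full orthogonality,
even asymptotically optimal localization is possible \cite{ChW2}, \cite{GL}.
Novikov \cite{N1} modified the Daubechies masks so that the autocorrelations of the
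scaling functions remain localized.

Lebedeva answered (\ref{prob}) in the exponentially decaying case, first for scaling
functions \cite{LSMZ} and then for wavelets \cite{L}. Her quasispline wavelets come
from a Meyer mask and a linear method of summation. The proof in \cite{L} is the only
one we know. It takes eleven lemmas, two of which rest on the arguments of
\cite{LSMZ}. It differentiates infinite products term by term, and it uses a stability
criterion and a regularity formula for refinable functions.

Here we derive the theorem from two observations on the refinement equation. First,
the mask satisfies a one-step inequality with an explicit periodic weight, and
iterating it bounds the whole tail of the Fourier transform (Lemma \ref{tail}).
Second, the differentiated refinement equation is a contraction, so the estimate for
the derivative follows from the estimate for the function (Lemma \ref{conv}). The
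stability of the shifts and the convergence of all four radii then follow from
convergence in a single norm.

We obtain every assertion of \cite[Theorems 1 and 2]{L} under the original hypotheses,
with one exception. The lower bound for the H\"older exponent stated there does not
follow from those hypotheses: Section \ref{sharp} gives a counterexample. We prove the
lower bound that does hold, and we recover the stated one under an additional condition
which is easy to meet. Section \ref{sharp} is not needed for the proof of the main
theorem.

The construction, and the plan of comparing it with the Meyer system in the Fourier
domain, are Lebedeva's. Estimating infinite products along orbits and cycles of the map
$\w\mapsto2\w$ goes back to Cohen and Conze \cite{CC} and Volkmer \cite{V}; see also
\cite[Section 7.1]{D}. Our weight is a version of the device known in ergodic
optimization as a sub-action, and our counterexample uses the method of cycles.

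\section{Notation and standard facts}
\label{note}

For a $2\pi$-periodic function $g$ put $\|g\|_C:=\max|g|$ and
$\|g\|_{C^1}:=\|g\|_C+\|g'\|_C$. \texttt{The Fourier transform} is
$\widehat f(\w):=\int_{\mathbb R}f(t)e^{-it\w}\,dt$. We call $\psi$
\texttt{a wavelet function} if $\{2^{j/2}\psi(2^j\cdot-k)\}_{j,k\in\mathbb Z}$ is an
orthonormal basis of $L_2(\mathbb R)$.

\texttt{A linear method of summation} is given by a real triangular array
$(\lambda_{n,k})$. It sends a function $g$ with Fourier coefficients $a_k$, $b_k$ to
$$
u_n(g,\w):=\frac{a_0}2+\sum_{k=1}^n\lambda_{n,k}(a_k\cos k\w+b_k\sin k\w),
$$
and it commutes with differentiation.

\texttt{The time radius} $\Delta_f$ of a function $f$ is defined by
\begin{equation}
\label{rad}
\Delta_f^2:=\frac{\int_{\mathbb R}t^2|f(t)|^2\,dt}{\|f\|_2^2}
-\left(\frac{\int_{\mathbb R}t|f(t)|^2\,dt}{\|f\|_2^2}\right)^2 .
\end{equation}
\texttt{The frequency radius} is $\Delta_{\widehat f}$, and
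\texttt{the uncertainty constant} is $\Delta_f\Delta_{\widehat f}$.

Let $s=k+\beta$, where $k\ge0$ is an integer and $0<\beta<1$. The space $C^s[a,b]$
consists of the functions whose $k$th derivative satisfies the H\"older condition of
order $\beta$ on $[a,b]$. \texttt{The H\"older exponent} $\alpha_f$ is the supremum of
those $s$ for which $f\in C^s[a,b]$ for all $a<b$. By the inversion formula, for
$f\in L_2(\mathbb R)$ and $N>1$,
\begin{equation}
\label{inv}
\widehat f(\w)=O(|\w|^{-N})\quad\Longrightarrow\quad\alpha_f\ge N-1 .
\end{equation}
The H\"older conditions obtained in this way are uniform on $\mathbb R$. So all our
results remain true if uniformity is required in the definition of $\alpha_f$.

Fix $\w_0\in[\pi/3,\pi/2)$ and an odd non-decreasing function
$\theta\in C^2(\mathbb R)$ that equals $\pi/4$ on $[\pi/3,\infty)$.
\texttt{The Meyer scaling function} is given by
$$
\widehat{\varphi^M}(\w):=
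\cos\left(\frac\pi4+\theta\left(\frac{\pi(|\w|-\pi)}{3(\pi-2\w_0)}\right)\right).
$$
\texttt{The Meyer mask} $m^M$ is the $2\pi$-periodic function equal to
$\widehat{\varphi^M}(2\w)$ on $[-\pi,\pi]$. \texttt{The Meyer wavelet} is given by
$\widehat{\psi^M}(2\w):=e^{-i\w}m^M(\w+\pi)\widehat{\varphi^M}(\w)$. Recall from
\cite{D} that $\|\varphi^M\|_2=\|\psi^M\|_2=1$ and
$$
\widehat{\varphi^M}(\w)=\prod_{j=1}^\infty m^M(2^{-j}\w),\qquad
\sum_{k\in\mathbb Z}\widehat{\varphi^M}(\w+2\pi k)^2=1 .
$$
Put
$$
R:=4\pi/3,\qquad B:=[2\pi/3,\,4\pi/3]+2\pi\mathbb Z .
$$
Then $0\le m^M\le1$, $m^M=0$ on $B$, and $m^M=1$ on $B+\pi$. The function
$\widehat{\varphi^M}$ vanishes for $|\w|\ge R$ and is at least $1/\sqrt2$ for
$|\w|\le\pi$.

From the general theory of wavelets we need only the following textbook facts.

\begin{prop}[{\cite[Lemma 6.2.2, Sections 5.1 and 5.3]{D}}]
\label{std}
Let $m$ be a trigonometric polynomial with $m(0)=1$. Then the product
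$\widehat\varphi(\w):=\prod_{j=1}^\infty m(2^{-j}\w)$ converges locally uniformly to
an entire function, and $\varphi$ is a compactly supported distribution. Suppose that
$\Phi(\w):=\sum_{k\in\mathbb Z}|\widehat\varphi(\w+2\pi k)|^2$ lies between two
positive constants, and put
\begin{equation}
\label{orth}
\begin{gathered}
\widehat{\varphi^\bot}(\w):=\Phi^{-1/2}(\w)\,\widehat\varphi(\w),\qquad
m^\bot(\w):=m(\w)\,\Phi^{1/2}(\w)\,\Phi^{-1/2}(2\w),\\
\widehat{\psi^\bot}(2\w):=e^{-i\w}\,\overline{m^\bot(\w+\pi)}\,
\widehat{\varphi^\bot}(\w).
\end{gathered}
\end{equation}
Then the integer shifts of $\varphi^\bot$ are orthonormal and $\psi^\bot$ is a wavelet
function.
\end{prop}

\section{The construction and the main theorem}
\label{constr}

Fix a Meyer mask, a linear method of summation, and a sequence of degrees $n(l)$,
$l\in\mathbb N$. Following \cite{L}, put
$$
m_l^M(\w):=\frac{m^M(\w)}{\cos^{2l}(\w/2)},\qquad
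u_l:=u_{n(l)}(m_l^M,\cdot),\qquad
m_l(\w):=\cos^{2l}(\w/2)\,\frac{u_l(\w)}{u_l(0)},
$$
where $m_l^M:=0$ on $B$.

\begin{defi}
Let $\varphi_l$, $\Phi_l$, $\varphi_l^\bot$, $m_l^\bot$, $\psi_l^\bot$ be the objects
that Proposition \ref{std} associates with $m=m_l$. Then $\varphi_l^\bot$ is called
\texttt{a quasispline scaling function} and $\psi_l^\bot$ is called
\texttt{a quasispline wavelet function}.
\end{defi}

The hypotheses of \cite{L} are
\begin{gather}
\alpha(l):=\|u_l-m_l^M\|_C=o(l^{-1})\quad\mbox{as }l\to\infty,\label{con1}\\
\gamma(l):=\|u_l'-(m_l^M)'\|_C=o(1)\quad\mbox{as }l\to\infty,\label{con2}\\
u_l(\pi)\ne0.\label{con3}
\end{gather}
Thus $\mu(l):=l\alpha(l)+\gamma(l)\to0$. For one assertion we also need the condition
\begin{equation}
\label{con4}
\alpha(l)=O(5^{-l}).
\end{equation}

\begin{teo}
\label{mainteo}
Assume (\ref{con1})--(\ref{con3}). Let $(f_l,f^M)$ be either of the pairs
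$(\varphi_l^\bot,\varphi^M)$, $(\psi_l^\bot,\psi^M)$. For all sufficiently large $l$
the function $f_l$ is well defined, $\psi_l^\bot$ is a wavelet function, and
\begin{enumerate}
\item $f_l$ decays exponentially at infinity (Theorem \ref{expp});
\item $\widehat{f_l}(\w)=O(|\w|^{-l})$ at infinity and $l-1\le\alpha_{f_l}\le2l$; if
(\ref{con4}) holds, then $\widehat{f_l}(\w)=O(|\w|^{-2l})$ and
$2l-1\le\alpha_{f_l}\le2l$ (Theorem \ref{Smo});
\item as $l\to\infty$,
$$
|\Delta^2_{f_l}-\Delta^2_{f^M}|=O(\mu(l)),\qquad
|\Delta^2_{\widehat{f_l}}-\Delta^2_{\widehat{f^M}}|=O(\mu(l)),
$$
so the uncertainty constant of $f_l$ tends to that of $f^M$ (Theorem \ref{radii}).
\end{enumerate}
\end{teo}

\begin{z}
\rm In \cite{L} each of the four rates in item 3 is the maximum of $\mu(l)$ and an
exponentially small term, so item 3 implies those rates. The lower bound asserted in
\cite{L} under (\ref{con1})--(\ref{con3}) is
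\begin{equation}
\label{claim}
\alpha_{f_l}\ge2l-1+\log_2\frac{c}{1+\ve(l)},
\end{equation}
where $c:=\inf_{l\ge l_0}|u_l(0)|>0$ for a suitable $l_0$, and
$\ve(l):=\alpha(l)/\|m_l^M\|_C$. Since $u_l(0)\to1$, we have $c\le1$. Hence item 2
gives (\ref{claim}) under (\ref{con4}). Under (\ref{con1})--(\ref{con3}) alone,
(\ref{claim}) can fail for every Meyer mask, and $\alpha_{f_l}=l+o(l)$ can occur
(Theorem \ref{counter}).
\end{z}

\begin{z}
\rm Suppose that the method converges uniformly for every continuous function, as the
Fej\'er and de la Vall\'ee Poussin methods do. Then (\ref{con1}), (\ref{con2}) and
(\ref{con4}) hold as soon as $n(l)$ grows fast enough. For the Fej\'er means
(\ref{con3}) is automatic, since the kernel is positive almost everywhere and
$m_l^M\ge0$. We use (\ref{con3}) only for the bound $\alpha_{f_l}\le2l$.
\end{z}

In Sections \ref{nonorth}--\ref{smooth} we assume (\ref{con1})--(\ref{con3}) and take
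$l$ sufficiently large. The constants in $O(\mu(l))$, and the constants denoted by $K$,
depend neither on $l$ nor on $\w$. Statements about decay at infinity refer to a
fixed~$l$.

\section{Decay and convergence of the non-orthogonal scaling functions}
\label{nonorth}

\begin{lem}
\label{mask}
We have $\delta_l:=\|m_l-m^M\|_{C^1}=O(\mu(l))$, and
$|m_l(\w)|\le2\alpha(l)\cos^{2l}(\w/2)$ for $\w\in B$.
\end{lem}

\textbf{Proof.}
Both claims follow from the identity
$$
u_l(0)\,(m_l-m^M)=\cos^{2l}(\w/2)\,(u_l-m_l^M)+(1-u_l(0))\,m^M,
$$
because $|1-u_l(0)|\le\alpha(l)\le1/2$, $|(\cos^{2l}(\w/2))'|\le l$, and $m^M=0$ on
$B$. $\Box$

\medskip
Since $m_l(0)=m^M(0)$, it follows that
\begin{equation}
\label{lip}
|m_l(\w)-m^M(\w)|\le\delta_l|\w| .
\end{equation}
The next lemma is the main step.

\begin{lem}
\label{tail}
For $|\w|\ge R$ we have $|\widehat{\varphi_l}(\w)|\le2e^2\alpha(l)\,(R/|\w|)^l$. If
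(\ref{con4}) holds, then also $|\widehat{\varphi_l}(\w)|\le e\,(R/|\w|)^{2l}$ for
$|\w|\ge R$.
\end{lem}

\textbf{Proof.}
Let $\rho$ be the $2\pi$-periodic function equal to $|\w|/R$ for $|\w|<2\pi/3$ and to
$1$ on $B$. Then $\rho(\w)\ge|\w|/R$ whenever $|\w|\le R$. For large $l$ we have
$\delta_lR\le1$, so this inequality and (\ref{lip}) give
\begin{equation}
\label{offB}
\rho(2\w)\ge2\rho(\w),\qquad|m_l(\w)|\le1+\rho(\w)\le e^{\rho(\w)}
\qquad(\w\notin B).
\end{equation}

Now let $\w=\pi+t$ with $|t|\le\pi/3$. The function $\sin^2(t/2)$ is convex on
$[0,\pi/3]$ and equals $t/R$ at both endpoints. Hence
$$
\cos^2(\w/2)=\sin^2(t/2)\le|t|/R\le\rho(2\w)/2 .
$$
By Lemma \ref{mask},
\begin{equation}
\label{onB}
e\,|m_l(\w)|\le q\,(\rho(2\w)/2)^N\qquad(\w\in B)
\end{equation}
with $N=l$, $q=2e\alpha(l)$. We also have
$|\cos(\w/2)|\le|t|/2\le(2\pi/3)\,\rho(2\w)/2$, so (\ref{onB}) holds with $N=2l$,
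$q=2e\alpha(l)(2\pi/3)^{2l}$ as well. Use the first pair $(N,q)$ for the first claim
and the second pair for the second claim. As $(2\pi/3)^2<5$, in both cases $q\le1$ for
large $l$.

Put $h:=\rho^Ne^{\rho}$. Then (\ref{offB}) and (\ref{onB}) give
\begin{equation}
\label{step}
|m_l(\w)|\,h(\w)\le2^{-N}h(2\w)\qquad(\w\in\mathbb R),
\end{equation}
with an extra factor $q$ on the right when $\w\in B$.

Let $|\w|\ge R$. One of the points $2^{-j}\w$, $j\ge1$, has modulus in $[R/2,R]$ and
therefore lies in $B$. For large $n$, apply (\ref{step}) at
$2^{-n}\w,\dots,2^{-1}\w$ in turn:
$$
h(2^{-n}\w)\prod_{j=1}^n|m_l(2^{-j}\w)|\le q\,2^{-nN}h(\w)\le eq\,2^{-nN}.
$$
Since $h(2^{-n}\w)\ge2^{-nN}(|\w|/R)^N$ for large $n$, in the limit we get
$|\widehat{\varphi_l}(\w)|\le eq\,(R/|\w|)^N$. $\Box$

\medskip
For $F\in C^1(\mathbb R)$ put
$$
\|F\|_*:=\sup_{\w}\,(1+|\w|)^2|F(\w)|+\sup_{\w}\,(1+|\w|)^{3/4}|F'(\w)| .
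$$
The exponent $3/4$ is greater than $1/2$, so that $F'\in L_2(\mathbb R)$ when the norm
is finite. It is less than $1$, which gives the contraction in the next proof. Clearly
$\|\widehat{\varphi^M}\|_*$ and $\|\widehat{\psi^M}\|_*$ are finite.

\begin{lem}
\label{conv}
$\|\widehat{\varphi_l}-\widehat{\varphi^M}\|_*=O(\mu(l))$.
\end{lem}

\textbf{Proof.}
Put $D:=\widehat{\varphi_l}-\widehat{\varphi^M}\in C^1(\mathbb R)$. Write
$m_l=m^M+(m_l-m^M)$ and expand the product defining $\widehat{\varphi_l}$. From
$|m^M|\le1$ and (\ref{lip}) we get
$$
|D(\w)|\le\prod_{j=1}^\infty(1+2^{-j}\delta_l|\w|)-1\le e^{\delta_l|\w|}-1 .
$$
Use this for $|\w|\le R$. For $|\w|\ge R$ we have $D=\widehat{\varphi_l}$, and Lemma
\ref{tail} applies. Together they give $|D(\w)|\le K\mu(l)(1+|\w|)^{-2}$ on
$\mathbb R$.

The two refinement equations give
$D(2\w)=m_l(\w)D(\w)+(m_l-m^M)(\w)\,\widehat{\varphi^M}(\w)$. Differentiating, we
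obtain
$$
2D'(2\w)=m_l(\w)D'(\w)+E(\w),\qquad
E:=m_l'D+\bigl((m_l-m^M)\widehat{\varphi^M}\bigr)' .
$$
By Lemma \ref{mask} and the bound for $D$, we have $|E(\w)|\le K\mu(l)(1+|\w|)^{-2}$.
So the finite quantities $S(T):=\max_{|\w|\le T}(1+|\w|)^{3/4}|D'(\w)|$ satisfy
$$
S(T)\le S(2T)\le2^{-1/4}\bigl(\|m_l\|_C\,S(T)+K\mu(l)\bigr).
$$
Since $\|m_l\|_C\to1$, this gives $S(T)=O(\mu(l))$ uniformly in $T$. $\Box$

\section{Convergence of the time and frequency radii}
\label{secrad}

\begin{lem}
\label{cPhi}
The quantities $\|\Phi_l-1\|_{C^1}$, $\|m_l^\bot-m^M\|_{C^1}$ and
$\|\widehat{f_l}-\widehat{f^M}\|_*$ are $O(\mu(l))$. In particular, for large $l$ the
function $f_l$ is well defined, $\|f_l\|_2=1$, and $\psi_l^\bot$ is a wavelet function.
\end{lem}

\textbf{Proof.}
The function $\Phi_l-1$ is the sum of the $2\pi\mathbb Z$-shifts of
$(\widehat{\varphi_l}-\widehat{\varphi^M})(\widehat{\varphi_l}+\widehat{\varphi^M})$.
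By Lemma \ref{conv}, this product and its derivative are bounded in modulus by
$K\mu(l)(1+|\w|)^{-2}$. Hence $\|\Phi_l-1\|_{C^1}=O(\mu(l))$, and Proposition
\ref{std} applies for large $l$. It follows that
$\|\Phi_l^{\pm1/2}-1\|_{C^1}=O(\mu(l))$. With Lemma \ref{mask} this gives the estimate
for $m_l^\bot$.

For a $2\pi$-periodic $g$ we have $\|gF\|_*\le\|g\|_{C^1}\|F\|_*$. Also
$\|F(\cdot/2)\|_*\le4\|F\|_*$. So Lemma \ref{conv} and the formulas (\ref{orth}) give
the last estimate, first for $\varphi_l^\bot$ and then for $\psi_l^\bot$. $\Box$

\begin{teo}
\label{radii}
$|\Delta^2_{f_l}-\Delta^2_{f^M}|
+|\Delta^2_{\widehat{f_l}}-\Delta^2_{\widehat{f^M}}|=O(\mu(l))$ as $l\to\infty$.
\end{teo}

\textbf{Proof.}
By the Plancherel theorem,
$$
\|(1+|t|)f\|_2+\|(1+|\w|)\widehat f\|_2\le K\|\widehat f\|_* .
$$
For $k=1,2$, the Cauchy--Schwarz inequality and Lemma \ref{cPhi} therefore give
$$
\int_{\mathbb R}|t|^k\,\bigl||f_l|^2-|f^M|^2\bigr|\,dt\le
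K\,\|\widehat{f_l}-\widehat{f^M}\|_*
\bigl(\|\widehat{f_l}\|_*+\|\widehat{f^M}\|_*\bigr)=O(\mu(l)).
$$
The same bound holds for
$\int_{\mathbb R}|\w|^k\bigl||\widehat{f_l}|^2-|\widehat{f^M}|^2\bigr|\,d\w$. Since
$\|f_l\|_2=\|f^M\|_2=1$, the claim follows from (\ref{rad}). $\Box$

\section{Exponential decay and growth of the smoothness}
\label{smooth}

\begin{teo}
\label{expp}
The function $f_l$ decays exponentially at infinity.
\end{teo}

\textbf{Proof.}
The function $\varphi_l$ is compactly supported, and it is continuous by Lemma
\ref{tail}. The Fourier coefficients of $\Phi_l$ are the inner products of $\varphi_l$
with its integer shifts. So $\Phi_l$ is a trigonometric polynomial, and it is positive
by Lemma \ref{cPhi}. By (\ref{orth}),
$\widehat{f_l}(2\w)=g(\w)\widehat{\varphi_l}(\w)$, where
$$
g(\w)=m_l(\w)\,\Phi_l^{-1/2}(2\w)\quad\mbox{or}\quad
g(\w)=e^{-i\w}\,m_l^\bot(\w+\pi)\,\Phi_l^{-1/2}(\w).
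$$
In both cases $g$ is $2\pi$-periodic and real-analytic. Thus
$g(\w)=\sum_jc_je^{-ij\w}$ with exponentially decaying $c_j$, and
\begin{equation}
\label{series}
f_l(t)=2\sum_{j\in\mathbb Z}c_j\,\varphi_l(2t-j).
\end{equation}
Only the terms with $|j-2t|$ bounded contribute, which proves the claim. $\Box$

\medskip
The next lemma extends to $f_l$ a familiar property of compactly supported functions.

\begin{lem}
\label{back}
If $0<s<\alpha_{f_l}$, then $\widehat{\varphi_l}(\w)=O(|\w|^{-s})$ as $|\w|\to\infty$,
$\w\in B$.
\end{lem}

\textbf{Proof.}
We may assume that $s=k+\beta$ with $k$ an integer and $0<\beta<1$. By (\ref{series}),
the restrictions of the functions $f_l(\cdot+n)$, $n\in\mathbb Z$, to $[0,2]$ span a
finite-dimensional subspace of $C^s[0,2]$. On this subspace the $C^s$ norm is
equivalent to the uniform norm. So $\|f_l\|_{C^s[n,n+2]}$ decays exponentially in
$|n|$. Hence $f_l,\dots,f_l^{(k)}$ are integrable, and for $\tau:=\pi/|\w|\le1$
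$$
2|\w|^k|\widehat{f_l}(\w)|\le
\int_{\mathbb R}|f_l^{(k)}(t+\tau)-f_l^{(k)}(t)|\,dt=O(\tau^\beta).
$$
Thus $\widehat{f_l}(\w)=O(|\w|^{-s})$. For $\w\in B$ we have $m^M(\w+\pi)=1$. By
(\ref{orth}) and Lemma \ref{cPhi}, both $|\widehat{\varphi_l^\bot}(\w)|$ and
$|\widehat{\psi_l^\bot}(2\w)|$ are then at least $|\widehat{\varphi_l}(\w)|/2$. $\Box$

\begin{teo}
\label{Smo}
We have $\widehat{f_l}(\w)=O(|\w|^{-N})$ and $N-1\le\alpha_{f_l}\le2l$ with $N=l$.
Under (\ref{con4}) the same holds with $N=2l$.
\end{teo}

\textbf{Proof.}
We have $\widehat{f_l}(2\w)=g(\w)\widehat{\varphi_l}(\w)$ with a bounded $g$. So the
decay follows from Lemma \ref{tail}, and the lower bound follows from (\ref{inv}).

For the upper bound take $\xi_n:=(2^n+1)\pi\in B$. As $n\to\infty$,
\begin{align*}
\widehat{\varphi_l}(\xi_n)
&=m_l(\pi+2^{-n}\pi)\,\widehat{\varphi_l}(\pi+2^{-n}\pi)
\prod_{j=1}^{n-1}m_l(2^{-j}\pi)\\
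&=\left(\frac{u_l(\pi)}{u_l(0)}\,\widehat{\varphi_l}(\pi)^2+o(1)\right)
\left(\frac{\pi}{2^{n+1}}\right)^{2l}.
\end{align*}
Here $u_l(\pi)\ne0$ by (\ref{con3}), and $\widehat{\varphi_l}(\pi)\ne0$ for large $l$
by Lemma \ref{conv}. So $|\widehat{\varphi_l}(\xi_n)|$ has exact order $\xi_n^{-2l}$,
and Lemma \ref{back} gives $\alpha_{f_l}\le2l$. $\Box$

\medskip
Theorem \ref{mainteo} is now proved.

\section{Sharpness of the lower bound for the smoothness}
\label{sharp}

Inequality (\ref{claim}) comes from \cite[Lemma 7]{L}. There the products of the values
of $u_l/u_l(0)$ along orbits are bounded by the same products for a function that
vanishes near $\pi$. However, only the suprema of the two functions are compared, and
the pointwise inequality fails near $\pi$. We show that the conclusion fails too.

\begin{teo}
\label{counter}
For every Meyer mask there are a linear method of summation and a sequence $n(l)$ such
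that (\ref{con1})--(\ref{con3}) hold and, both for $f_l=\varphi_l^\bot$ and for
$f_l=\psi_l^\bot$,
$$
\limsup_{l\to\infty}\frac{\alpha_{f_l}}l\le\log_2(1+\sqrt5)<1.7 .
$$
In particular, (\ref{claim}) fails for all large $l$. If $m^M>0$ outside $B$, then
$\alpha_{f_l}/l\to1$. This is the case when $\w_0=\pi/3$ and $\theta$ is strictly
increasing on $[-\pi/3,\pi/3]$.
\end{teo}

\textbf{Proof.}
\textit{The method.} Let $\sigma_n$ denote the Fej\'er means. Choose
$2\le n(1)<n(2)<\dots$ so that $\|\sigma_{n(l)}m_l^M-m_l^M\|_{C^1}<l^{-3}$. Since
$\cos\w>\cos2\w$ for $0<|\w|<2\pi/3$, the cosine coefficients of $m_l^M$ satisfy
$a_1>a_2$. So $a_{k(l)}\ne0$ for some $k(l)\in\{1,2\}$. For each $l$, add
$l^{-2}/a_{k(l)}$ to the entry $\lambda_{n(l),k(l)}$ of the Fej\'er array. The
resulting method gives
\begin{equation}
\label{ex}
u_l(\w)=m_l^M(\w)+l^{-2}\cos(k(l)\w)+r_l(\w),\qquad\|r_l\|_{C^1}<l^{-3}.
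\end{equation}
Hence $\alpha(l)\le2l^{-2}$, $\gamma(l)\le3l^{-2}$ and $u_l(\pi)\ne0$, that is,
(\ref{con1})--(\ref{con3}) hold.

\textit{The bound given by a cycle.} Let $p,\nu\in\mathbb N$ be such that
$x:=2\pi\nu/(2^p-1)$ lies in $[2\pi/3,\pi]$. Put $x_j:=2^jx$, so that $x_p\equiv x$
modulo $2\pi$. Since $2^p-1$ is odd, none of $\cos(x_j/2)$, $\cos x_j$, $\cos2x_j$
vanishes.

If $m^M(x_j)>0$, then $|m_l(x_j)|^{1/l}\to1$ by Lemma \ref{mask}. If $m^M(x_j)=0$, then
$|u_l(x_j)|$ has exact order $l^{-2}$ by (\ref{ex}), so
$|m_l(x_j)|^{1/l}\to\cos^2(x_j/2)$. Therefore the numbers
$s_l:=-\frac1p\sum_{j=0}^{p-1}\log_2|m_l(x_j)|$ satisfy
$$
\lim_{l\to\infty}\frac{s_l}l=\kappa(x):=
-\frac1p\sum_{0\le j<p,\ m^M(x_j)=0}\log_2\cos^2\frac{x_j}2 .
$$
The points $2^{pn}x$, $n\in\mathbb N$, lie in $B$, and the refinement equation gives
$$
|\widehat{\varphi_l}(2^{pn}x)|=2^{-pns_l}\,|\widehat{\varphi_l}(x)| .
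$$
For large $l$ we have $\widehat{\varphi_l}(x)\ne0$ by Lemma \ref{conv}, so Lemma
\ref{back} gives $\alpha_{f_l}\le s_l$. Thus
\begin{equation}
\label{cyc}
\limsup_{l\to\infty}\alpha_{f_l}/l\le\kappa(x).
\end{equation}

\textit{The choice of the cycle.} First take $p=4$ and $x=4\pi/5$. The cycle consists
of the points $\pm4\pi/5$, where $m^M=0$, and $\pm2\pi/5$, where $m^M>0$. So
$\kappa(x)=-\log_2\cos(2\pi/5)=\log_2(1+\sqrt5)$. This proves the first claim. It
contradicts (\ref{claim}), whose right-hand side is $2l-O(1)$.

Now let $m^M>0$ outside $B$. Take an odd $p\ge3$ and $\nu=(2^p+1)/3$. Modulo $2\pi$,
$$
x_j\equiv(-1)^j\,\frac{2\pi}3+\tau_j,\qquad
\tau_j:=\frac{2\pi}3\cdot\frac{2^{j+1}}{2^p-1},\qquad0\le j<p .
$$
For odd $j$ this point lies in $(-2\pi/3,0)$, and for $j=p-1$ it lies in
$(4\pi/3,2\pi)$. These points are outside $B$. The other $(p-1)/2$ points lie in
$[2\pi/3,6\pi/7]$, and for each of them $-\log_2\cos^2(x_j/2)=2+O(\tau_j)$ with an
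absolute constant. Since $\sum_{j<p}\tau_j=4\pi/3$, we get $\kappa(x)=1+O(1/p)$. Let
$p\to\infty$ in (\ref{cyc}). Together with $\alpha_{f_l}\ge l-1$, this gives
$\alpha_{f_l}/l\to1$. $\Box$

\end{document}
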